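\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Decoupling of ASEP with several particle types via monotonicity and noise sensitivity}
\author{Claude}
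\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study systems of asymmetric simple exclusion processes which interact by jumping across a bond simultaneously, at rates that may depend on the configuration. We prove that they converge to independent directed landscapes, provided each pair fails to share a fixed fraction of its right clocks or of its left clocks. For two species started from the step initial condition, the ASEP with second--class particles is the only nearest--neighbor system of this kind that does not decouple. As an application, the two currents of the type $D$ ASEP converge to independent Tracy--Widom variables, for all values of the parameters. More generally, for processes with the symmetry of a product of type $A$ quantum groups, each connected component of the Dynkin diagram gives one independent landscape.

The proof combines a comparison principle for adapted couplings with an exact identity for stationary ASEP and the black noise property of the directed landscape.
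\end{abstract}

\section{Introduction}
In the asymmetric simple exclusion process (ASEP), particles on $\Z$ jump to vacant neighboring sites, faster in one direction than in the other. At a large time $t$ the height function fluctuates on the scale $t^{1/3}$, and the rescaled dynamics converges to the directed landscape \cite{DOV,ACH1,ACH2}.

Following \cite{CGRS}, the paper \cite{K1} used quantum groups of rank two to build versions of ASEP with one particle type for each node of the Dynkin diagram. The type $A_2$ process is the ASEP with second--class particles (see also \cite{BS}). The same method later produced the type $D$ ASEP \cite{KLLPZ,BBKLUZ}, in which two species can share a site, jump as a pair, and trade places. Both processes have two projections that are ASEPs, and the basic question is how these fluctuate jointly. In type $A_2$ they are driven by the same landscape \cite{ACH1}. In type $D$ the reversible measures and duality functions are products over the species, and for this reason independent limits have been expected \cite{K2}. The strongest previous result is \cite{K3}. It proves a Tracy--Widom limit for each species separately and an exact $q$--Laplace identity for the two currents, and leaves the asymptotics of their covariance as a conjecture. To our knowledge the joint limit law had not been identified. Heuristics based on separated characteristic speeds do not apply, because here the two speeds can coincide. Systems with this degeneracy are studied numerically in \cite{RDKKS}.

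This paper proves independence, and shows that it does not come from the product form of the duality. We allow any number of ASEPs and any rule, possibly depending on the entire past, that makes their clocks at a common bond ring together. Under a non--degeneracy condition, which is sharp for two--species nearest--neighbor systems, the limits are independent landscapes. No formula or invariant measure for the coupled system is needed.

There are two new ingredients. The first is that, for monotone observables, every such coupling lies between two couplings that ignore the configuration. Its proof is a semigroup interpolation in the tradition of \cite{Sl,Ha}. The second is an identity for stationary ASEP which shows that resampling only the left clocks, or only the right clocks, is as destructive as resampling both. We also use two theorems from the literature: the convergence of a single ASEP \cite{ACH1,ACH2}, and the theorem of Himwich and Parekh \cite{HP} that the landscape is a black noise. The principle that a black noise limit forces noise sensitivity is due to Tsirelson \cite{T}.

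Here is the plan. Section \ref{Overview} describes the processes, states the results, and explains the connection with quantum groups. Section \ref{Comparison} compares couplings, section \ref{Noise} proves noise sensitivity, and section \ref{Decoupling} completes the proofs.

Two recent papers prove related statements for other models. The paper \cite{AHT} proves noise sensitivity in last passage percolation, and \cite{GGH} obtains independent landscapes for the continuum polymer at two widely separated temperatures. In both, the coupling of the noises is fixed in advance. In the opposite direction, \cite{DZ} gives non--basic couplings of ASEP that converge to a single landscape. We do not obtain a rate of decorrelation, so the covariance conjecture of \cite{K3} is not addressed. Neither is the type $C_2$ ASEP of \cite{K1}, whose projection to type $1$ particles is not Markov.

\section{Overview}\label{Overview}

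\subsection{Description}
A \textit{height function} is a map $h:\Z\to\Z$ such that $\eta(x)=h(x-1)-h(x)\in\{0,1\}$. The site $x$ is occupied when $\eta(x)=1$. Call $\{x,x+1\}$ the bond $x$. Attempted right and left jumps across this bond are the maps $T_x^+$ and $T_x^-$ that replace the single value $h(x)$ by
$$
\min\big(h(x-1),\,h(x+1)+1\big) \qquad\text{and}\qquad \max\big(h(x-1)-1,\,h(x+1)\big)
$$
respectively. These maps preserve the pointwise order and commute with adding constants, so they do not increase distances in the supremum norm. Also
\begin{equation}\label{updown}
h-1\leq T_x^-h\leq h\leq T_x^+h\leq h+1 .
\end{equation}

A \textit{system of clocks} with rates $r^+>r^-\geq0$ is a Poisson process $\omega$ on $\Z\times(0,\infty)\times\{+,-\}$ with rate $r^\sigma$ for each bond $x$ and sign $\sigma$. A point $(x,t,\sigma)$ is called a ring, and it applies $T_x^\sigma$ at time $t$. This defines ASEP from all initial conditions at once. Write $h(h_0,s;y,t)$ for the height at $y$ at time $t$, starting from $h_0$ at time $s$. It depends only on the rings in $(s,t]$ that lie between the nearest silent bonds on either side of $y$.

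\begin{definition}\label{local}
Systems of clocks $\omega^1,\ldots,\omega^k$ with rates $r_j^\pm$ form a \emph{local coupling} if there is a filtration $(\cF_t)$, satisfying the usual conditions, such that
\begin{enumerate}
\item[(i)] each $\omega^j$ is adapted, and its rings after time $t$ are independent of $\cF_t$;
\item[(ii)] almost surely, rings of different systems that occur at the same time are at the same bond.
\end{enumerate}
The simultaneous rings of sign $\sigma$ in $\omega^i$ and $\sigma'$ in $\omega^j$ at the bond $x$ then have a predictable intensity $c_{ij}^{\sigma\sigma'}(x,t)\leq\min(r_i^\sigma,r_j^{\sigma'})$. The coupling is \emph{non--degenerate} if for each pair $i\neq j$ there are a sign $\sigma$ and a constant $c_*$ such that
\begin{equation}\label{nondeg}
c_{ij}^{\sigma\sigma}(x,t)\leq c_*<\max(r_i^\sigma,r_j^\sigma)\qquad\text{for all }x,t.
\end{equation}
\end{definition}
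Observe that \eqref{nondeg} is automatic if the two systems have different rates, and that nothing is assumed about rings of opposite signs.

The main examples are the following Markov processes. A site has the state $\xi_x=(\xi_x^1,\ldots,\xi_x^k)$ with $\xi_x^j\in\{1,\ldots,m_j\}$, and we call $\xi^j$ the $j$--th lane. At the bond $x$, each nonempty set of lanes with $\xi^j_x\neq\xi^j_{x+1}$ exchanges its entries at $x$ and $x+1$, at a rate that is a function of $(\xi_x,\xi_{x+1})$. We call the process a \textit{$k$--lane ASEP} if the total rate of the exchanges involving lane $j$ is $r_j^+$ when $\xi_x^j<\xi_{x+1}^j$ and $r_j^-$ when $\xi_x^j>\xi_{x+1}^j$. Call these right and left exchanges. Each lane by itself is then a multi--species ASEP, and its height functions are those of the occupation variables $1_{\{\xi_x^j\leq b\}}$ for $1\leq b<m_j$.

Lemma \ref{clocks} shows that a $k$--lane ASEP is driven by a local coupling, in which $c_{ij}^{\sigma\sigma'}(x,t)$ is the current rate of the exchanges that move lanes $i$ and $j$ in the directions $\sigma$ and $\sigma'$. We call the process non--degenerate if these rates satisfy \eqref{nondeg}.

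\subsection{Decoupling results}
We first recall the limit of a single system. The directed landscape \cite{DOV} is a random continuous function $\cL(x,s;y,t)$, defined for $s<t$. Its restrictions to time intervals with disjoint interiors are independent, and
\begin{equation}\label{composition}
\cL(x,s;y,u)=\max_z\big(\cL(x,s;z,t)+\cL(z,t;y,u)\big),\qquad s<t<u .
\end{equation}
Almost surely $\cL(x,0;y,t)=-x^2/t+o(x^2)$ as $|x|\to\infty$, and $\cL(0,0;0,1)$ has the GUE Tracy--Widom distribution $F_2$. The KPZ fixed point started from $\fh_0$ is
$$
(\fh_0\diamond\cL)(y,t)=\sup_x\big(\fh_0(x)+\cL(x,0;y,t)\big).
$$

Fix a velocity $\alpha\in(-1,1)$, and set $\rho=(1-\alpha)/2$, $\nu=(1-\alpha^2)^{2/3}/2$ and $\beta=2(1-\alpha^2)^{1/3}$. For $\eps>0$, the point $(y,t)$ corresponds to the site and time
$$
y_\eps=\lfloor\beta y\eps^{-2/3}+2\alpha t\eps^{-1}\rfloor,\qquad t_\eps=\frac{2t}{\eps(r^+-r^-)},
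$$
and likewise $(x,s)$ corresponds to $(x_\eps,s_\eps)$. With the step function $w_z(y)=\max(z-y,0)$, define for $0\leq s<t$
$$
\cL^\eps(x,s;y,t)=\nu^{-1}\eps^{1/3}\Big(2\rho^2(t-s)\eps^{-1}-\rho\beta(y-x)\eps^{-2/3}-h(w_{x_\eps},s_\eps;y_\eps,t_\eps)\Big).
$$
For deterministic initial conditions $h_0^\eps$, define
$$
\fh^\eps(y,t)=\nu^{-1}\eps^{1/3}\Big(2\rho^2t\eps^{-1}-\rho\beta y\eps^{-2/3}-h(h_0^\eps,0;y_\eps,t_\eps)\Big),
$$
and let $\fh_0^\eps$ be the linear interpolation of this function at $t=0$. The initial conditions are \textit{admissible} with limit $\fh_0\not\equiv-\infty$ if $\fh_0^\eps(x)\leq C(1+|x|)$ for a fixed $C$, and $\fh_0^\eps$ converges to the upper semicontinuous function $\fh_0$ in the local hypograph topology. Locally uniform convergence to a continuous function suffices, and the step initial condition is admissible. The following is the ASEP case of Theorem 2.9 of \cite{ACH2}, which builds on Theorem 2.12 of \cite{ACH1}. All convergence of fields below is in finite--dimensional distributions.

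\begin{theorem}[Aggarwal--Corwin--Hegde]\label{ACH}
For admissible initial conditions, $(\cL^\eps,\fh^\eps)$ converges to $(\cL,\fh_0\diamond\cL)$ as $\eps\to0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{Main}
Let $\omega^1,\ldots,\omega^k$ be a non--degenerate local coupling, and let $\alpha_1,\ldots,\alpha_k\in(-1,1)$ be arbitrary, possibly equal. Then
$$
(\cL_1^\eps,\ldots,\cL_k^\eps)\longrightarrow(\cL_1,\ldots,\cL_k),
$$
where $\cL_1,\ldots,\cL_k$ are independent directed landscapes. Jointly with this, any finite collection of height functions with admissible initial conditions converges, with limit $\fh_0\diamond\cL_j$ for a height function driven by $\omega^j$.
\end{theorem}

\noindent\textbf{Remark.} A special case is that resampling any fixed fraction of the left clocks of ASEP with $r^->0$, while keeping every right clock, produces an independent landscape. Condition (ii) cannot be dropped. If $\omega^2$ is $\omega^1$ shifted by one bond and $\alpha_1=\alpha_2$, then the systems never ring together at a common bond, but $\cL_1^\eps-\cL_2^\eps=O(\eps^{1/3})$.

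\medskip
For two species the theorem gives a dichotomy. Take $k=m_1=m_2=2$, and regard $\xi_x^j=1$ as a particle of species $j$ at $x$.

\begin{corollary}\label{Dichotomy}
Suppose that both species have rates $r^\pm$. Let $c^+$ and $c^-$ be the rates at which two particles on one site jump together to an empty site on the right and on the left. Consider admissible initial conditions with $\alpha_1=\alpha_2$.

(1) If $(c^+,c^-)\neq(r^+,r^-)$, then the two height functions converge to independent KPZ fixed points.

(2) If $(c^+,c^-)=(r^+,r^-)$, and initially each particle of species $1$ shares its site with one of species $2$, then the process is the type $A_2$ ASEP. The two limits are driven by the same landscape.
\end{corollary}

\subsection{Construction}\label{Construction}
We recall the construction of \cite{CGRS,K1,KLLPZ}, in the generality to which Theorem \ref{Main} applies. Let $0<q<1$, let $V$ be a finite--dimensional representation of $\mathcal{U}_q(\mathfrak{g})$, and let $C$ be central. Choose a set of nodes of the Dynkin diagram whose connected components have types $A_{m_1-1},\ldots,A_{m_k-1}$. These nodes generate a Hopf subalgebra
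$$
\mathcal{U}=\mathcal{U}_{q_1}(\mathfrak{sl}_{m_1})\otimes\cdots\otimes\mathcal{U}_{q_k}(\mathfrak{sl}_{m_k}),
$$
where each $q_j$ is a positive power of $q$. We use the co--product of \cite{K1}. Suppose that $W=\C^{m_1}\otimes\cdots\otimes\C^{m_k}$ is a direct summand of $V$ as a $\mathcal{U}$--module, and discard the other states. The compression $A$ of $\Delta(C)$ to $W\otimes W$ commutes with $\mathcal{U}$. After a constant is subtracted, $A$ annihilates the tensor square of the highest weight vector of $W$.

The standard basis of $W^{\otimes L}$ is indexed by $k$--lane configurations on $L$ sites. Let $A^{(L)}$ be the sum of the copies of $A$ over all bonds, and let $G$ be the diagonal matrix with entries
$$
G(\xi)=\prod_{j=1}^k q_j^{\,\#\{x<y\,:\,\xi_x^j<\xi_y^j\}} .
$$
Let $\sL_{j,x}$ be the generator that performs right and left exchanges of lane $j$ at the bond $x$ with rates $1$ and $q_j^2$.

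\begin{theorem}\label{Quantum}
Let $A$ be any operator on $W\otimes W$ that commutes with $\mathcal{U}$ and annihilates the tensor square of the highest weight vector. Then there are constants $a_J$ such that
\begin{equation}\label{gen}
G^{-1}A^{(L)}G=\sum_x\ \sum_{\emptyset\neq J\subseteq\{1,\ldots,k\}}a_J\prod_{j\in J}\sL_{j,x}.
\end{equation}
Suppose that this is a Markov generator and that $a_{\{j\}}>0$ for all $j$. Then the process on $\Z$ with the same bond rates is a non--degenerate $k$--lane ASEP. Its scaling limit therefore consists of $k$ independent directed landscapes, one for each connected component.
\end{theorem}

The type $A_2$ ASEP is the case $k=1$, $m_1=3$. The type $D$ ASEP with parameter $n\in\mathbb{N}$, whose rates are listed in section 1.1 of \cite{K3}, is the case $k=m_1=m_2=2$ and $q_1=q_2=q$, with
\begin{equation}\label{typeD}
a_{\{1\}}=a_{\{2\}}=q^{-2n}+q^{2n-2},\qquad a_{\{1,2\}}=q^{-2}(q^{1-n}-q^{n-1})^2 .
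\end{equation}
The process with $n=\infty$, which is the main object of \cite{K3}, has all three constants equal to $1$. There a pair never splits by a right jump, so only the left clocks satisfy \eqref{nondeg}.

\begin{corollary}\label{TypeD}
Let $0<q<1$ and $n\in\mathbb{N}\cup\{\infty\}$. Start the type $D$ ASEP with both species at every site $x\leq0$ and all other sites empty. Let $N_j(y,t)$ be the number of particles of species $j$ to the right of $y$ at time $t$, and let $\gamma=(1-q^2)a_{\{1\}}$. Then for all $\alpha_1,\alpha_2\in(-1,1)$ and $s_1,s_2\in\R$,
$$
\lim_{t\to\infty}\mathbb{P}\left(\frac{\frac14(1-\alpha_j)^2t-N_j(\lfloor\alpha_jt\rfloor,t/\gamma)}{2^{-4/3}(1-\alpha_j^2)^{2/3}t^{1/3}}\leq s_j\ \text{ for }j=1,2\right)=F_2(s_1)F_2(s_2).
$$
\end{corollary}

\section{Comparison of couplings}\label{Comparison}
We begin by removing the dependence of the coupling on the configuration. An \textit{increasing observable} of a system of clocks is a bounded function $F$ of finitely many heights $h(h_0^p,s_p;y_p,t_p)$ that is nondecreasing in each of them. Let $\kappa(F)$ be the largest change in $F$ caused by changing each of these heights by at most one.

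Fix $i\neq j$. Let $c=(c^{\sigma\sigma'})$ be a non--negative $2\times2$ matrix with row sums at most $r_i^\sigma$ and column sums at most $r_j^{\sigma'}$. In the \textit{Poisson coupling} with matrix $c$, each bond carries independent Poisson processes of rates $c^{\sigma\sigma'}$ that ring $\sigma$ in $\omega^i$ and $\sigma'$ in $\omega^j$. The remaining rate of each clock is supplied independently. Write $\E_c$ and $\Cov_c$ for this coupling.

Given a local coupling, choose constants $\overline{c}^{\,\sigma}\leq\min(r_i^\sigma,r_j^\sigma)$ such that $c_{ij}^{\sigma\sigma}(x,t)\leq\overline{c}^{\,\sigma}$ always holds, and set
$$
\overline{c}=\begin{pmatrix}\overline{c}^{\,+}&0\\0&\overline{c}^{\,-}\end{pmatrix},\qquad
\underline{c}=\begin{pmatrix}0&\min(r_i^+,r_j^-)\\ \min(r_i^-,r_j^+)&0\end{pmatrix}.
$$
The given coupling need not be a Poisson coupling. For instance, the type $D$ ASEP with $n=\infty$ would require the row sum $1+q^2$, which exceeds $r^+=1$.

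\begin{proposition}\label{sandwich}
For any local coupling and any increasing observables $F_i$ of $\omega^i$ and $F_j$ of $\omega^j$,
$$
\Cov_{\underline{c}}(F_i,F_j)\leq\Cov(F_i,F_j)\leq\Cov_{\overline{c}}(F_i,F_j).
$$
\end{proposition}
\begin{proof}
Discard the rings at the bonds $|x|>M$. Under any coupling, the observables are almost surely unchanged for large $M$. It therefore suffices to treat finite $M$.

Let $t_*$ be the largest of the times $t_p$. Let $Z_t^j$ be the list of the height functions that enter $F_j$, where the $p$--th one is held at $h_0^p$ until time $s_p$ and is frozen after time $t_p$. This list takes finitely many values, and $F_j=f_j(Z^j_{t_*})$ for a nondecreasing function $f_j$. A ring $(x,t,\sigma)$ applies $T_x^\sigma$ to the entries with $s_p<t\leq t_p$. We denote this map by $T_x^\sigma$ as well. Let $\Phi_t^j$ be the random order--preserving map that takes the state at time $t$ to the state at time $t_*$, and put
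$$
u_j(t,Z)=\E f_j(\Phi_t^jZ),\qquad V_c(t,Z,Z')=\E_c\big[f_i(\Phi_t^iZ)f_j(\Phi_t^jZ')\big].
$$
These functions are continuous and piecewise $C^1$ in $t$. Define
\begin{equation}\label{Delta}
\Delta_x^{\sigma\sigma'}V(Z,Z')=V(T_x^\sigma Z,T_x^{\sigma'}Z')-V(T_x^\sigma Z,Z')-V(Z,T_x^{\sigma'}Z')+V(Z,Z').
\end{equation}
If $\sL^i$ and $\sL^j$ are the generators of $Z^i$ and $Z^j$, the backward equation reads
\begin{equation}\label{backward}
\partial_tV_c+(\sL^i+\sL^j)V_c+\sum_{x,\sigma,\sigma'}c^{\sigma\sigma'}\Delta_x^{\sigma\sigma'}V_c=0 .
\end{equation}
In a Poisson coupling the law of $(\Phi_t^i,\Phi_t^j)$ does not depend on $(Z,Z')$, so
$$
\Delta_x^{\sigma\sigma'}V_c=\E_c\Big[\big(f_i(\Phi_t^iT_x^\sigma Z)-f_i(\Phi_t^iZ)\big)\big(f_j(\Phi_t^jT_x^{\sigma'}Z')-f_j(\Phi_t^jZ')\big)\Big].
$$
By \eqref{updown} and monotonicity, this is non--negative if $\sigma=\sigma'$ and non--positive if $\sigma\neq\sigma'$.

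Now evaluate $V_c$ along the given coupling. At a simultaneous ring, which by (ii) is at a single bond, the jump of $V_c$ is the sum of the two individual jumps and $\Delta_x^{\sigma\sigma'}V_c$. Compensating the jumps and using \eqref{backward} shows that
$$
V_c(t,Z_t^i,Z_t^j)-\int_0^t\sum_{x,\sigma,\sigma'}\big(c_{ij}^{\sigma\sigma'}(x,s)-c^{\sigma\sigma'}\big)\,\Delta_x^{\sigma\sigma'}V_c(s,Z_{s-}^i,Z_{s-}^j)\,ds
$$
is an $(\cF_t)$--martingale. Each summand is non--positive for $c=\overline{c}$ and non--negative for $c=\underline{c}$. Hence
\begin{equation}\label{super}
\overline{Y}_t=V_{\overline{c}}(t,Z_t^i,Z_t^j)\ \text{ is a supermartingale},\qquad \underline{Y}_t=V_{\underline{c}}(t,Z_t^i,Z_t^j)\ \text{ is a submartingale}.
\end{equation}
Both end at $F_iF_j$, so $\underline{Y}_0\leq\E[F_iF_j]\leq\overline{Y}_0$. The marginal laws are the same in all three couplings, and the result follows.
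\end{proof}

The same two processes control products of more than two observables. Let $\delta_{ij}=\Cov_{\overline{c}}(F_i,F_j)-\Cov_{\underline{c}}(F_i,F_j)$.

\begin{proposition}\label{many}
Let $F_j$ be an increasing observable of $\omega^j$ with values in $[0,1]$, for $1\leq j\leq k$. Put $\delta=\sum_{i<j}\delta_{ij}$ and $\kappa=\max_j\kappa(F_j)$. Then, with a constant depending only on $k$,
$$
\Big|\E\prod_{j}F_j-\prod_{j}\E F_j\Big|\leq C_k(\delta^{1/4}+\kappa).
$$
\end{proposition}
\begin{proof}
Keep the truncation and the notation of the previous proof. By (i), $M_t^j=u_j(t,Z_t^j)$ is an $(\cF_t)$--martingale that goes from $\E F_j$ to $F_j$. Its jumps are at most $\kappa$, by \eqref{updown} and because $\Phi_t^j$ does not increase supremum distances.

Apply \eqref{super} to the independent coupling, started at time $t$ from arbitrary states. This gives $V_{\underline{c}}\leq u_iu_j\leq V_{\overline{c}}$. So in the given coupling, $\underline{Y}_t\leq M_t^iM_t^j\leq\overline{Y}_t$ for all $t$. If $\tau\leq\tau'\leq t_*$ are stopping times, then by \eqref{super} both $M_\tau^iM_\tau^j$ and $\E[M_{\tau'}^iM_{\tau'}^j\mid\cF_\tau]$ lie in $[\underline{Y}_\tau,\overline{Y}_\tau]$. Therefore
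\begin{equation}\label{pair}
\E\Big|\E\big[(M^i_{\tau'}-M^i_\tau)(M^j_{\tau'}-M^j_\tau)\mid\cF_\tau\big]\Big|\leq\E[\overline{Y}_\tau-\underline{Y}_\tau]\leq\overline{Y}_0-\underline{Y}_0=\delta_{ij}.
\end{equation}

Fix $\zeta\in(0,1]$ and $n=\lceil\zeta^{-3}\rceil$. Let $\tau_0=0$. Let $\tau_{l+1}$ be the first time after $\tau_l$ at which some $|M_t^j-M_{\tau_l}^j|\geq\zeta$, or $t_*$ if there is no such time. The increments $d_l^j=M^j_{\tau_{l+1}}-M^j_{\tau_l}$ satisfy
$$
|d_l^j|\leq\min(\zeta+\kappa,1),\qquad \sum_l\sum_j\E(d_l^j)^2\leq\sum_j\Var F_j\leq k .
$$
Expand $\prod_j(M^j_{\tau_l}+d_l^j)-\prod_jM^j_{\tau_l}$ and take expectations. The terms with one increment vanish. By \eqref{pair}, those with two increments contribute at most $\delta$ in absolute value. Each of the other terms, of which there are at most $2^k$, is bounded by $(\zeta+\kappa)\sum_j(d_l^j)^2$. On the event $\tau_n<t_*$ we have $\sum_l\sum_j(d_l^j)^2\geq n\zeta^2$, so this event has probability at most $k\zeta$. Summing over $l<n$,
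$$
\Big|\E\prod_jF_j-\prod_j\E F_j\Big|\leq2\zeta^{-3}\delta+k2^k(\zeta+\kappa)+k\zeta .
$$
Take $\zeta=\delta^{1/4}$ if $0<\delta\leq1$, and let $\zeta\to0$ if $\delta=0$. The case $\delta>1$ is trivial.
\end{proof}

\section{Noise sensitivity}\label{Noise}
\subsection{Notation}
This section concerns a single system of clocks $\omega$. Let $w$ be a measurable function on $\Z\times(0,\infty)\times\{+,-\}$ with finitely many values, all in $[0,1]$. Form $\omega^w$ by keeping each ring $z$ with probability $w(z)$, and adding independent rings with $1-w$ times the original intensity. Then $\omega^w$ has the law of $\omega$.

We use the Wiener--It\^o expansion and Mehler's formula (\cite{LP}, chapters 18 and 20), applied on each level set of $w$. They associate to each complex $F\in L^2$ a \textit{spectral measure} $Q_F$ on finite sets $S$ of rings, whose density on $n$--point sets is proportional to the squared modulus of the $n$--th chaos kernel of $F$. Its total mass is $\E|F|^2$, the empty set has mass $|\E F|^2$, and
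\begin{equation}\label{Mehler}
\E\big[F(\omega)\overline{F(\omega^w)}\big]=\int\prod_{z\in S}w(z)\,Q_F(dS).
\end{equation}
For $a=(a^+,a^-)\in[0,1]^2$, write $\omega^a$ for the case $w(x,t,\sigma)=a^\sigma$. The pair $(\omega,\omega^a)$ is the Poisson coupling with matrix $\mathrm{diag}(a^+r^+,a^-r^-)$. If $S^\pm$ is the set of points of $S$ with sign $\pm$, then
$$
\Sigma_a(F):=\E\big[F(\omega)\overline{F(\omega^a)}\big]-|\E F|^2=\int_{S\neq\emptyset}(a^+)^{|S^+|}(a^-)^{|S^-|}\,Q_F(dS).
$$
Thus $\Sigma_a(F)^{1/2}$ is a seminorm in $F$. It is at most $\|F\|_2$, and it is nondecreasing in $a^+$ and $a^-$. Call $a$ \textit{proper} if $a^\sigma<1$ for some $\sigma$ with $r^\sigma>0$. The goal of this section is the following.

\begin{proposition}\label{sensitive}
Let $\phi_1,\ldots,\phi_P:\R\to[0,1]$ be continuous and nonincreasing, and let $z_1,\ldots,z_P$ be points of the form $(x,s;y,t)$. Then for every proper $a$,
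$$
\lim_{\eps\to0}\Sigma_a\Big(\prod_{p=1}^P\phi_p\big(\cL^\eps(z_p)\big)\Big)=0 .
$$
\end{proposition}

\subsection{Resampling both clocks}
Let $\cG_{s,t}=\cG_{[s,t]}$ be the $\sigma$--field generated by the landscape between the times $s$ and $t$. By \eqref{composition}, $\cG_{s,u}=\cG_{s,t}\vee\cG_{t,u}$. The following is Theorem 1.10 of \cite{HP}.

\begin{theorem}[Himwich--Parekh]\label{black}
If a square--integrable function $g$ of $\cL$ satisfies $\E[g\mid\cG_{s,u}]=\E[g\mid\cG_{s,t}]+\E[g\mid\cG_{t,u}]$ for all $s<t<u$, then $g=0$.
\end{theorem}

Fix $t>0$, and let $\cD_n$ be the partition of $[0,t]$ into $2^n$ equal intervals. Write $L_0^2$ for the functions of mean zero. Then $L^2(\cG_{0,t})$ is the orthogonal sum of the spaces $H_B=\bigotimes_{I\in B}L_0^2(\cG_I)$ over $B\subseteq\cD_n$. Let $f_B$ be the component of $f$ in $H_B$. The next lemma is a standard property of black noises \cite{T}, and we include the proof.

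\begin{lemma}\label{nofinite}
For every $f\in L^2(\cG_{0,t})$ and every $K$, the sum of $\|f_B\|_2^2$ over the $B\subseteq\cD_n$ with $1\leq|B|\leq K$ tends to $0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $E_{n,K}$ be the sum of the $H_B$ with $B\subseteq\cD_n$ and $1\leq|B|\leq K$. These spaces decrease in $n$, so we must show that $E_K=\bigcap_nE_{n,K}$ is zero.

Let $g\in E_1$, so that $g=\sum_{I\in\cD_n}\E[g\mid\cG_I]$ for every $n$. Given $s<v<u$, choose dyadic multiples of $t$ with $s'\downarrow s$, $v'\uparrow v$, $v''\downarrow v$ and $u'\uparrow u$. By independence,
$$
\E[g\mid\cG_{s',v'}\vee\cG_{v'',u'}]=\E[g\mid\cG_{s',v'}]+\E[g\mid\cG_{v'',u'}].
$$
Since $\cL$ is continuous, these three $\sigma$--fields increase to $\cG_{s,u}$, $\cG_{s,v}$ and $\cG_{v,u}$. Martingale convergence and Theorem \ref{black} give $g=0$.

Now let $g\in E_K$ with $K\geq2$, and fix $B\subseteq\cD_n$ with $|B|=K$. For $n'\geq n$, the component $g_B$ is the sum of those $g_{B'}$, $B'\subseteq\cD_{n'}$, for which $B'$ consists of exactly one subinterval of each $I\in B$. So $g_B$ is fixed by the tensor product over $I\in B$ of the projections of $L_0^2(\cG_I)$ onto $L_0^2(\cG_I)\cap E_{n',1}$. These projections converge strongly to zero because $E_1=0$. Hence $g_B=0$. As $n$ and $B$ were arbitrary, $g\in E_{K-1}$, and the lemma follows by induction.
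\end{proof}

\begin{lemma}\label{both}
For admissible initial conditions, $\lambda\in\R$ and $0\leq\theta<1$, we have $\Sigma_{(\theta,\theta)}\big(e^{\ii\lambda\fh^\eps(y,t)}\big)\to0$.
\end{lemma}
\begin{proof}
Write $F^\eps=e^{\ii\lambda\fh^\eps(y,t)}$ and $f=f(\cL)=e^{\ii\lambda(\fh_0\diamond\cL)(y,t)}$. Each $I\in\cD_n$ corresponds to a slab of microscopic times, and $F^\eps$ depends only on the rings in these slabs. For $B\subseteq\cD_n$, let $\omega_B$ agree with $\omega$ on the slabs in $B$ and be independent of it elsewhere.

Take a subsequential joint limit in law of $(\cL^\eps,F^\eps)$ computed from $\omega$ and from $\omega_B$. Here $\cL^\eps$ is restricted to rational positions and to times that are dyadic multiples of $t$. By Theorem \ref{ACH}, the limit has the form $(\cL,f(\cL),\cL',f(\cL'))$ for two directed landscapes. The values of $\cL^\eps$ within a slab depend only on the rings in that slab. Hence $\cL$ and $\cL'$ agree on each $I\in B$, and the restrictions of $\cL'$ to the other intervals are independent of $\cL$ and of each other. By \eqref{composition}, these restrictions determine both landscapes on $[0,t]$. So by \eqref{Mehler},
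$$
Q_{F^\eps}(S\text{ lies in the slabs of }B)=\E\big[F^\eps(\omega)\overline{F^\eps(\omega_B)}\big]\longrightarrow\Big\|\E\Big[f\,\Big|\bigvee_{I\in B}\cG_I\Big]\Big\|_2^2=\sum_{B'\subseteq B}\|f_{B'}\|_2^2 .
$$
By inclusion--exclusion, the mass of the sets $S$ that meet exactly the slabs of $B$ converges to $\|f_B\|_2^2$. A set that meets more than $K$ slabs has more than $K$ points, so
$$
\limsup_{\eps\to0}\Sigma_{(\theta,\theta)}(F^\eps)\leq\sum_{1\leq|B|\leq K}\|f_B\|_2^2+\theta^K .
$$
Let $n\to\infty$ using Lemma \ref{nofinite}, and then let $K\to\infty$.
\end{proof}

\subsection{Resampling one clock}
Lemma \ref{both} says that the set $S$ is large. It does not say that $S$ contains points of both signs. For this we use stationarity. Let $h_0$ be the random height function with $h_0(0)=0$ whose occupation variables are independent Bernoulli$(\rho)$, and write $\mathbf{E}$ for the average over $h_0$. Spectral measures are always taken with $h_0$ fixed.

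\begin{lemma}\label{stationary}
For each proper $a$ there is $\theta<1$, depending only on $a$ and the rates, such that every $F=e^{\ii\lambda h(h_0,0;y,t)}$ satisfies
$$
\mathbf{E}\,\Sigma_a(F)\leq\big(\mathbf{E}\,\Sigma_{(\theta,\theta)}(F)\big)^{1/2}.
$$
\end{lemma}
\begin{proof}
If $r^-=0$, take $\theta=a^+$ and use $\Sigma_a(F)\leq1$. Assume from now on that $r^->0$.

Keep the occupation variables and the clocks in a window of $N\geq 3$ sites centered at the origin, and extend them periodically. For large $N$ this almost surely changes neither $F(\omega)$ nor $F(\omega^a)$. By bounded convergence, it suffices to prove the inequality on the ring $\Z/N\Z$, where $T_x^\sigma$ acts at all sites congruent to $x$. Let $Q=\mathbf{E}\,Q_F$, which is a probability measure. We claim that for all $b^+,b^-\geq0$,
\begin{equation}\label{identity}
r^+b^++r^-b^-=r^++r^-\qquad\Longrightarrow\qquad\int(b^+)^{|S^+|}(b^-)^{|S^-|}\,Q(dS)=1 .
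\end{equation}

Consider the bounded functions $V(h,h')$ of two height functions on the ring that satisfy $V(h+1,h'+1)=V(h,h')$. With $\Delta$ as in \eqref{Delta}, define a bounded operator on this space by
$$
\sL_bV(h,h')=\sum_{x\in\Z/N\Z}\ \sum_\sigma r^\sigma\Big(V(T_x^\sigma h,h')+V(h,T_x^\sigma h')-2V(h,h')+b^\sigma\Delta_x^{\sigma\sigma}V(h,h')\Big).
$$
Let $\Tr V=\mathbf{E}\,V(h_0,h_0)$ and $V_0(h,h')=e^{\ii\lambda(h(y)-h'(y))}$. For $b\in[0,1]^2$, the operator $\sL_b$ generates the pair of height functions driven by $(\omega,\omega^b)$. So by \eqref{Mehler},
\begin{equation}\label{entire}
\int(b^+)^{|S^+|}(b^-)^{|S^-|}\,Q(dS)=\Tr e^{t\sL_b}V_0 .
\end{equation}
The right side is an entire function of $b$, and the left side is a power series in $b$. They have the same coefficients, so \eqref{entire} holds for all $b^\pm\geq0$.

The function $V(h,h)$ depends only on the occupation variables, and $\sL_{(1,1)}V(h,h)$ is the ASEP generator applied to it. The Bernoulli measure is stationary on the ring, so $\Tr\sL_{(1,1)}V=0$. Next, $\Delta_x^{++}V(h,h)$ vanishes unless $(\eta(x),\eta(x+1))=(1,0)$, and $\Delta_x^{--}V(h,h)$ vanishes unless this pair is $(0,1)$. In the first case put $g=T_x^+h$. Then $T_x^-g=h$, and
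$$
\Delta_x^{++}V(h,h)=V(g,g)-V(g,h)-V(h,g)+V(h,h)=\Delta_x^{--}V(g,g).
$$
Both sides depend only on the occupation variables, and exchanging $\eta(x)$ and $\eta(x+1)$ preserves the Bernoulli measure. Hence $\Tr\Delta_x^{++}V=\Tr\Delta_x^{--}V$, and
$$
\Tr\sL_bV=\big(r^+(b^+-1)+r^-(b^--1)\big)\sum_x\Tr\Delta_x^{++}V .
$$
Under the hypothesis of \eqref{identity} this is zero for every $V$. So $\Tr e^{t\sL_b}V_0=\Tr V_0=1$, which proves the claim.

Since $\Sigma_a$ is monotone in $a$, we may assume that $0<a^\sigma<1$ and $a^{-\sigma}=1$ for some $\sigma$. Put $b^\sigma=a^\sigma$, and choose $b^{-\sigma}>1$ so that \eqref{identity} applies. By the Cauchy--Schwarz inequality,
$$
\Big(\int_{S\neq\emptyset}(a^\sigma)^{|S^\sigma|}\,dQ\Big)^2\leq\int(b^\sigma)^{|S^\sigma|}(b^{-\sigma})^{|S^{-\sigma}|}\,dQ\ \cdot\int_{S\neq\emptyset}(b^\sigma)^{|S^\sigma|}(b^{-\sigma})^{-|S^{-\sigma}|}\,dQ .
$$
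The first factor equals $1$. The second is at most $\mathbf{E}\,\Sigma_{(\theta,\theta)}(F)$ with $\theta=\max(b^\sigma,1/b^{-\sigma})<1$.
\end{proof}

We now pass from stationary to step initial conditions. The idea of finding a given initial condition inside the stationary one with positive probability comes from \cite{ACH2}.

\begin{lemma}\label{onepoint}
For every proper $a$ and every $\lambda\in\R$, we have $\Sigma_a\big(e^{\ii\lambda\cL^\eps(x,s;y,t)}\big)\to0$.
\end{lemma}
\begin{proof}
By translation invariance we may take $(x,s)=(0,0)$. The rounding errors move $y_\eps$ by at most one site, which changes $\cL^\eps$ by $O(\eps^{1/3})$. It suffices to show that every sequence $\eps\to0$ has a subsequence along which the claim holds.

Let $\fh_0^\eps$ be the rescaling of the Bernoulli height function $h_0$. By Donsker's theorem, it converges in law, locally uniformly, to a two--sided Brownian motion $\mathfrak{b}$ with $\mathfrak{b}(0)=0$. By Kolmogorov's maximal inequality on dyadic intervals, $\sup_x\fh_0^\eps(x)/(1+|x|)$ is tight. By Skorokhod's theorem, we can pass to a subsequence and couple the initial conditions so that they are almost surely admissible with limit $\mathfrak{b}$.

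Lemma \ref{both} and bounded convergence give $\mathbf{E}\,\Sigma_{(\theta,\theta)}(e^{\ii\lambda\fh^\eps(y,t)})\to0$ for every $\theta<1$. Lemma \ref{stationary} then gives $\mathbf{E}\,\Sigma_a(e^{\ii\lambda\fh^\eps(y,t)})\to0$. Along a further subsequence, $\Sigma_a(e^{\ii\lambda\fh^\eps(y,t)})\to0$ for almost every realization of the initial conditions. For such a realization, the seminorm property and Theorem \ref{ACH} yield
\begin{equation}\label{transfer}
\limsup_{\eps\to0}\Sigma_a\big(e^{\ii\lambda\cL^\eps(0,0;y,t)}\big)^{1/2}\leq\big\|e^{\ii\lambda\cL(0,0;y,t)}-e^{\ii\lambda(\mathfrak{b}\diamond\cL)(y,t)}\big\|_2 .
\end{equation}
The norm is taken over $\cL$ only, and the left side does not depend on the realization.

For each integer $K\geq1$, there is positive probability that
$$
\big|\mathfrak{b}(x)+K|x|\big|\leq1/K\ \text{ for }|x|\leq K,\qquad \mathfrak{b}(x)\leq|x|\ \text{ for }|x|\geq K .
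$$
So some function $\mathfrak{b}_K$ satisfies both these bounds and \eqref{transfer}. The function $x\mapsto\cL(x,0;y,t)$ is continuous and tends to $-\infty$ quadratically. Therefore $(\mathfrak{b}_K\diamond\cL)(y,t)\to\cL(0,0;y,t)$ almost surely as $K\to\infty$, and the left side of \eqref{transfer} is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sensitive}]
Let $X_p^\eps=\phi_p(\cL^\eps(z_p))$. On any compact interval, $\phi_p$ is a uniform limit of trigonometric polynomials that are bounded by $2$ on all of $\R$. Since $\cL^\eps(z_p)$ is tight, Lemma \ref{onepoint} and the seminorm property give $\Sigma_a(X_p^\eps)\to0$. Hence $\Sigma_a(\tilde F)\to0$ for $\tilde F=\sum_pX_p^\eps$.

To treat $F=\prod_pX_p^\eps$ we use a device of Newman \cite{N}. Each $X_p^\eps$ is an increasing observable, because $\cL^\eps$ decreases with the height. The function $\sum_pv_p-\prod_pv_p$ is nondecreasing on $[0,1]^P$, so $\tilde F-F$ and $\tilde F+F$ are increasing observables. Apply Proposition \ref{sandwich} to the independent coupling, with $\overline{c}^{\,\sigma}=a^\sigma r^\sigma$. Since $(\omega,\omega^a)$ is exchangeable, this gives
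$$
0\leq\Cov_{\overline{c}}(\tilde F-F,\tilde F+F)=\Sigma_a(\tilde F)-\Sigma_a(F).
$$
Thus $\Sigma_a(F)\to0$.
\end{proof}

\section{Decoupling}\label{Decoupling}
\subsection{Local couplings}
It remains to bound the covariances in the two extreme couplings.

\begin{lemma}\label{CS}
Suppose that the matrix $c$ has at most one nonzero entry in each row and each column. Put $a^\sigma=(c^{\sigma\sigma'})^2/(r_i^\sigma r_j^{\sigma'})$ if $c^{\sigma\sigma'}\neq0$, and $a^\sigma=0$ if the row $\sigma$ vanishes. If $F_i$ and $F_j$ take values in $[0,1]$, then
$$
|\Cov_c(F_i,F_j)|\leq\Sigma_a(F_i)^{1/2}.
$$
\end{lemma}
\begin{proof}
Given $\omega^j$, we obtain $\omega^i$ by keeping each ring of sign $\sigma'$ with probability $c^{\sigma\sigma'}/r_j^{\sigma'}$, changing its sign to $\sigma$, and adding independent rings. Do this twice, conditionally independently. By the marking theorem, the two copies form a Poisson coupling that shares rings of sign $\sigma$ at the rate $(c^{\sigma\sigma'})^2/r_j^{\sigma'}=a^\sigma r_i^\sigma$. Thus $\Var\E_c[F_i\mid\omega^j]=\Sigma_a(F_i)$, and the Cauchy--Schwarz inequality finishes the proof.
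\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For each $j$, let $F_j=\prod_p\phi_{j,p}(\cL_j^\eps(z_{j,p}))$ be a finite product, where the $\phi_{j,p}:\R\to[0,1]$ are nonincreasing and Lipschitz. These are increasing observables with $\kappa(F_j)=O(\eps^{1/3})$. Fix a pair of indices.

For the upper bound, take $\sigma$ and $c_*$ from \eqref{nondeg}, and name the indices so that $r_i^\sigma\geq r_j^\sigma$. Choose $\overline{c}^{\,\sigma}=\min(c_*,r_j^\sigma)$ and $\overline{c}^{\,-\sigma}=\min(r_i^{-\sigma},r_j^{-\sigma})$. In Lemma \ref{CS} we then have $a^\sigma\leq c_*/r_i^\sigma<1$ and $r_i^\sigma>0$. So $a$ is proper, and Proposition \ref{sensitive} gives $\Cov_{\overline{c}}(F_i,F_j)\to0$.

For the lower bound, rename the indices so that $r_i^+\geq r_j^+$. Then $r_i^+>r_j^-$, and Lemma \ref{CS} applies to $\underline{c}$ with $a^+=r_j^-/r_i^+<1$. Hence $\Cov_{\underline{c}}(F_i,F_j)\to0$ as well.

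So $\delta_{ij}\to0$ for every pair, and Proposition \ref{many} gives $\E\prod_jF_j-\prod_j\E F_j\to0$. The finite--dimensional marginals of $(\cL_1^\eps,\ldots,\cL_k^\eps)$ are tight by Theorem \ref{ACH}. Products of the functions $\phi_{j,p}$ approximate indicators of orthants, so they determine a joint law. Every subsequential limit is therefore the law of $k$ independent landscapes.

Finally, add finitely many height functions with admissible initial conditions. Take a subsequential joint limit, with the landscapes restricted to a countable dense set. By Theorem \ref{ACH}, a height function driven by $\omega^j$ has the limit $\fh_0\diamond\cL_j$ almost surely. This identifies the joint limit.
\end{proof}

\subsection{Type $A$ and type $D$ ASEP}
\begin{lemma}\label{clocks}
For every $k$--lane ASEP there is a local coupling such that $\omega^j$ drives all the height functions of lane $j$. The intensity $c_{ij}^{\sigma\sigma'}(x,t)$ is the current total rate of the exchanges at the bond $x$ that move lane $i$ in the direction $\sigma$ and lane $j$ in the direction $\sigma'$.
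\end{lemma}
\begin{proof}
Record each right or left exchange of lane $j$ as a ring of $\omega^j$ with sign $+$ or $-$. For each $j,x,\sigma$, take a further independent Poisson process of rate $r_j^\sigma$. Add to $\omega^j$ those of its points just before which lane $j$ cannot make an exchange in the direction $\sigma$ at the bond $x$.

In the filtration generated by all these processes, the rings of $\omega^j$ at $x$ with sign $\sigma$ have the constant intensity $r_j^\sigma$, and no two rings of $\omega^j$ are simultaneous. By Watanabe's characterization of Poisson processes (\cite{Br}, chapter II), $\omega^j$ is a system of clocks satisfying (i). Simultaneous rings of different lanes arise only from a common exchange, which gives (ii) and the stated intensities.

A ring of sign $+$ leaves the two entries of lane $j$ in weakly decreasing order, and a ring of sign $-$ leaves them in weakly increasing order. So these rings act as $T_x^+$ and $T_x^-$ on each height function of the lane.
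\end{proof}

\begin{proof}[Proof of Corollary \ref{Dichotomy}]
We have $c_{12}^{\sigma\sigma}(x,t)\leq c^\sigma\leq r^\sigma$. In case (1), $c^\sigma<r^\sigma$ for some $\sigma$, so Theorem \ref{Main} applies.

In case (2), consider a configuration in which every particle of species $1$ shares its site with one of species $2$. The two species cannot then jump in opposite directions across a bond. If both can jump, they do so together at the full rate. If only one can jump, it does so at the full rate. These moves preserve the condition on the configuration, and they are the moves of two ASEPs driven by the same clocks. Calling a doubly occupied site a particle of type $1$ and a singly occupied site a particle of type $2$ gives the type $A_2$ ASEP. Theorem \ref{ACH} identifies both limits in terms of the same $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Quantum}]
Let $v_1,\ldots,v_{m_j}$ be the standard basis of $\C^{m_j}$. Define $H_j$ on $\C^{m_j}\otimes\C^{m_j}$ to be zero on each $v_l\otimes v_l$, and to have the matrix
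$$
\begin{pmatrix}-q_j^2&q_j\\q_j&-1\end{pmatrix}
$$
on $v_{l'}\otimes v_l,\ v_l\otimes v_{l'}$ for $l<l'$. Up to an affine change this is the Hecke algebra generator, and for $m_j=3$ it is the Hamiltonian computed in \cite{K1}. By \cite{Ji}, the commutant of $\mathcal{U}_{q_j}(\mathfrak{sl}_{m_j})$ on $\C^{m_j}\otimes\C^{m_j}$ is spanned by $1$ and $H_j$. The commutant of $\mathcal{U}$ on $W\otimes W$ is the tensor product of these algebras, so $A=\sum_Ja_J\prod_{j\in J}H_j$. Evaluating at the tensor square of the highest weight vector gives $a_\emptyset=0$.

A right exchange of lane $j$ divides $G$ by $q_j$, and a left exchange multiplies $G$ by $q_j$. So conjugation by $G$ turns the copy of $H_j$ at the bond $x$ into $\sL_{j,x}$. This proves \eqref{gen}.

The operator $\sL_{l,x}$ annihilates functions that do not depend on lane $l$. Applying the bond generator to functions of lane $j$ shows that the process is a $k$--lane ASEP, with $r_j^+=a_{\{j\}}$ and $r_j^-=q_j^2a_{\{j\}}$. Applying it to functions of lanes $i$ and $j$ gives the rates at which these lanes move together, when both are able to:
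$$
c_{ij}^{++}=a_{\{i,j\}},\qquad c_{ij}^{+-}=q_j^2\,a_{\{i,j\}},\qquad c_{ij}^{-+}=q_i^2\,a_{\{i,j\}},\qquad c_{ij}^{--}=q_i^2q_j^2\,a_{\{i,j\}} .
$$
All rates are non--negative, so $a_{\{i,j\}}\leq r_i^+$. Consequently
$$
c_{ij}^{--}\leq q_j^2\,r_i^-<r_i^-,
$$
which is \eqref{nondeg} with $\sigma=-$. Lemma \ref{clocks} and Theorem \ref{Main} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TypeD}]
With the constants \eqref{typeD}, or with all constants equal to $1$ when $n=\infty$, Theorem \ref{Quantum} applies and $r^+-r^-=\gamma$. The height function of species $j$ started from $w_0$ is $N_j$. For $\eps=2/t$, the $j$--th variable in the corollary equals $\cL_j^\eps(0,0;0,1)$. The two limits are independent, and each has the continuous distribution function $F_2$.
\end{proof}

\begin{thebibliography}{BBKLUZ}
\bibitem[ACH1]{ACH1} A. Aggarwal, I. Corwin and M. Hegde. Scaling limit of the colored ASEP and stochastic six-vertex models. arXiv:2403.01341.
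\bibitem[ACH2]{ACH2} A. Aggarwal, I. Corwin and M. Hegde. KPZ fixed point convergence of the ASEP and stochastic six-vertex models. arXiv:2412.18117.
\bibitem[AHT]{AHT} D. Ahlberg, M. Hillairet and E. Toropova. Noise sensitivity in last-passage percolation. arXiv:2601.05361.
\bibitem[BS]{BS} V. Belitsky and G. M. Sch\"utz. Self-duality for the two-component asymmetric simple exclusion process. \textit{J. Math. Phys.} 56 (2015), 083302.
\bibitem[BBKLUZ]{BBKLUZ} D. Blyschak, O. Burke, J. Kuan, D. Li, S. Ustilovsky and Z. Zhou. Orthogonal polynomial duality of a two-species asymmetric exclusion process. arXiv:2209.11114.
\bibitem[Br]{Br} P. Br\'emaud. \textit{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem[CGRS]{CGRS} G. Carinci, C. Giardin\`a, F. Redig and T. Sasamoto. A generalized asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$ stochastic duality. \textit{Probab. Theory Related Fields} 166 (2016), 887--933.
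\bibitem[DOV]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \textit{Acta Math.} 229 (2022), 201--285.
\bibitem[DZ]{DZ} D. Dauvergne and L. Zhang. Characterization of the directed landscape from the KPZ fixed point. arXiv:2412.13032.
\bibitem[GGH]{GGH} S. Ganguly, V. Ginsburg and Z. Himwich. Temperature chaos in directed polymers. arXiv:2607.18194.
\bibitem[Ha]{Ha} T. E. Harris. A correlation inequality for Markov processes in partially ordered state spaces. \textit{Ann. Probab.} 5 (1977), 451--454.
\bibitem[HP]{HP} Z. Himwich and S. Parekh. The directed landscape is a black noise. arXiv:2404.16801.
\bibitem[Ji]{Ji} M. Jimbo. A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation. \textit{Lett. Math. Phys.} 11 (1986), 247--252.
\bibitem[K1]{K1} J. Kuan. Stochastic duality of ASEP with two particle types via symmetry of quantum groups of rank two. \textit{J. Phys. A} 49 (2016), 115002.
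\bibitem[K2]{K2} J. Kuan. Using large language models as a co-author in undergraduate quantum group research. arXiv:2605.02994.
\bibitem[K3]{K3} J. Kuan. Correlated and uncorrelated long-time asymptotics of type D ASEP. arXiv:2607.11376.
\bibitem[KLLPZ]{KLLPZ} J. Kuan, M. Landry, A. Lin, A. Park and Z. Zhou. Interacting particle systems with type $D$ symmetry and duality. \textit{Houston J. Math.} 48 (2022), 499--538.
\bibitem[LP]{LP} G. Last and M. Penrose. \textit{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[N]{N} C. M. Newman. Normal fluctuations and the FKG inequalities. \textit{Comm. Math. Phys.} 74 (1980), 119--128.
\bibitem[RDKKS]{RDKKS} D. Roy, A. Dhar, K. Khanin, M. Kulkarni and H. Spohn. Universality in coupled stochastic Burgers systems with degenerate flux Jacobian. arXiv:2401.06399.
\bibitem[Sl]{Sl} D. Slepian. The one-sided barrier problem for Gaussian noise. \textit{Bell System Tech. J.} 41 (1962), 463--501.
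\bibitem[T]{T} B. Tsirelson. Nonclassical stochastic flows and continuous products. \textit{Probab. Surv.} 1 (2004), 173--298.
\end{thebibliography}

\end{document}
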